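\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\title{Non-Uniform Points of Projective Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{ex}[defn]{Example}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[defn]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\II}{\mathrm{II}}

\begin{document}
\maketitle

\begin{abstract}
A point outside an irreducible hypersurface $X$ of degree $d$ is non-uniform if the projection of $X$ from that point has monodromy group smaller than $S_d$. We determine all positive-dimensional families of such points, with no assumption on the singularities of $X$. If $X$ is not a cone, the monodromy group along a curve of centers is a wreath product that depends only on the linear span of the curve. We deduce that the closure of the non-uniform locus is a finite union of linear spaces, and that those of positive dimension come from writing the equation of $X$ as a norm. The conjecture that only cones have infinitely many non-uniform points holds exactly for plane curves and in prime degree. For an $n$-dimensional variety of any codimension, we describe the components of codimension at most $n$ of the non-uniform locus in the Grassmannian.
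\end{abstract}

\section{Uniform Projections and Their Exceptions}

The uniform position principle entered the theory of projective curves through Harris's work on Castelnuovo's genus bound \cite{H80}. It rests on the fact that monodromy permutes the points of a general hyperplane section in every possible way. Likewise, a general projection of an $n$-dimensional variety of degree $d$ onto $\PP^n$ has monodromy group $S_d$. A center of projection with this property is called \emph{uniform}. The principle gives no information on the centers that are not uniform. Among them are the Galois points, for which the projection is a Galois cover \cite{Y01,FT14}.

For an irreducible hypersurface $X\subset\PP^{n+1}$, let $W(X)\subset\PP^{n+1}\setminus X$ be the set of non-uniform points. Cukierman showed that it is empty for a general plane curve \cite{C99}. Pirola and Schlesinger proved that it is finite for every plane curve, and that the non-uniform centers of a curve in any projective space have codimension at least two in the Grassmannian \cite{PS05}. Finiteness was extended to smooth surfaces in \cite{CMS17}. Cifani, Cuzzucoli and Moschetti \cite{CCM22} proved it for smooth hypersurfaces and for general projections of smooth varieties. For singular hypersurfaces, their work confines $W(X)$ to a finite union of linear spaces of codimension two; see also \cite{CM22}, which includes centers on $X$. A cone with one non-uniform point has infinitely many, and cones were expected to be the only such examples. We refer to this statement as the \emph{finiteness conjecture}.

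We settle the conjecture by computing the monodromy group along an arbitrary curve $\Gamma\not\subset X$ of centers. Suppose that $X$ is not a cone, and let $\Lambda$ be the span of $\Gamma$. The general fiber of the projection of $X$ from $\Lambda$ has some number $k$ of components, which are permuted by a group $G$. We show that the projection from a general point of $\Gamma$ has monodromy group $S_{d/k}\wr G$ (Thm.~\ref{thm:wreath}). Consequently, every component of the closure of $W(X)$ is a linear space (Thm.~\ref{thm:locus}). We give equations for all hypersurfaces with a component of positive dimension (Prop.~\ref{prop:norm}). The finiteness conjecture fails for every $n\geq2$ and every composite $d$, even for isolated singularities, and it holds in all other cases (Cor.~\ref{cor:conj}). Finally, we extend the codimension theorem of Pirola and Schlesinger to varieties of any dimension, and we explain all components of codimension at most $n$ (Thm.~\ref{thm:grass}).

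Our starting strategy is that of \cite{PS05,CCM22}: find a transposition by projective duality, and then study the possible block systems. Focal points are classical, and they are applied to this problem in \cite{CMS17,CCM22}. We claim no novelty for the smooth case, the finiteness of Galois points outside $X$, or the case of prime degree, where a transposition suffices. The new step shows that the cover defined by the blocks does not move with the center. It also applies to curves inside $X$, provided that the lines of $X$ meeting the curve do not cover $X$. We do not treat the remaining curves inside $X$, and we do not classify isolated non-uniform points.

Section~\ref{sec:prelim} fixes our conventions on covers and projections. Section~\ref{sec:focal} studies divisors in the family of lines meeting $\Gamma$ through their focal points. The monodromy group and the non-uniform locus are determined in Section~\ref{sec:wreath}. Section~\ref{sec:norm} contains the equations and the counterexamples, and Section~\ref{sec:grass} treats higher codimension.

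\section{Preliminaries}
\label{sec:prelim}

We work over $\CC$. Varieties are irreducible and reduced, and $T_xX$ denotes the embedded tangent space of $X$ at a smooth point $x$. We need the following consequence of biduality \cite[Ch.~1]{GKZ94}; see also \cite[Sec.~2]{GH79}.

\begin{thm}
\label{thm:gauss}
Let $x$ be a general point of a projective hypersurface $X$. If a non-zero tangent vector at $x$ lies in the kernel of the second fundamental form $\II$, then the line through $x$ in that direction is contained in $X$.
\end{thm}

\subsection{Covers}

A \emph{cover} of a smooth variety $B$ is a finite surjective morphism from a normal variety to $B$. A dominant, generically finite rational map $Z\dashrightarrow B$ determines a cover, namely the normalization of $B$ in $\CC(Z)$. Its monodromy group is the Galois group of the Galois closure of $\CC(Z)/\CC(B)$, acting transitively on the sheets \cite{H79}. Block systems for this action correspond to intermediate covers. By purity, the branch locus of a cover is a divisor, possibly empty \cite[Exp.~X, Thm.~3.1]{SGA1}.

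Two standard facts will be used repeatedly. First, pulling back a cover along a dominant rational map with irreducible general fiber preserves its irreducibility and its monodromy group. Secondly, in a family of covers over a variety $S$, the monodromy group is constant on a dense open subset of $S$. There it equals the Galois group computed over the algebraic closure of $\CC(S)$.

For $G\subset S_k$, the wreath product $S_e\wr G$ consists of all permutations of $k$ blocks of size $e$ that permute the blocks by an element of $G$.

\begin{lem}
\label{lem:group}
Let $M$ be a transitive permutation group containing a transposition. Then $M=S_e\wr G$ for a system of blocks of size $e\geq2$, and every transposition in $M$ preserves each block. Any other block system with blocks of size at least two is coarser than this one.
\end{lem}

\begin{proof}
Consider the graph whose edges are the transpositions in $M$. Its connected components form a block system, and the transpositions generate the product of the symmetric groups of these blocks. Hence $M=S_e\wr G$, where $G$ is the group induced on the blocks. A transposition cannot exchange two blocks of size at least two. So, in any block system with such blocks, each edge lies within one block.
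\end{proof}

\subsection{Projections}

Let $X\subset\PP^N$ be a variety of dimension $n$. For a linear subspace $\Lambda$ of codimension $s+1$, let $\pi_\Lambda:\PP^N\dashrightarrow\PP^s$ be the projection from $\Lambda$. If $X$ is a hypersurface and $p$ is a point, then $\pi_p|_X$ is dominant unless $X$ is a cone with vertex $p$.

\begin{defn}
Suppose that $\pi_\Lambda|_X$ is dominant. Let $T_\Lambda\to\PP^s$ be the cover given by the algebraic closure of $\CC(\PP^s)$ in $\CC(X)$. We denote its degree by $k(\Lambda)$ and its monodromy group by $G(\Lambda)$. We also put $k(\PP^N):=1$ and $G(\PP^N):=\{1\}$. The subspace $\Lambda$ is \emph{splitting} if $k(\Lambda)\geq2$.
\end{defn}

Thus $k(\Lambda)$ is the number of irreducible components of a general fiber of $\pi_\Lambda|_X$. A splitting subspace has codimension at least two, because $X$ is irreducible.

\begin{lem}
\label{lem:easy}
Let $L\subset\Lambda$ be a subspace of codimension $n+1$ in $\PP^N$ such that $\pi_L|_X$ is dominant of degree $\delta$. Then the monodromy group of $\pi_L|_X$ has a system of $k(\Lambda)$ blocks. It is smaller than $S_\delta$ if $1<k(\Lambda)<\delta$.
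\end{lem}

\begin{proof}
We may assume $\Lambda\neq\PP^N$. The pullback of $T_\Lambda$ along the linear projection $\PP^n\dashrightarrow\PP^s$ is irreducible of degree $k(\Lambda)$, and $\pi_L|_X$ factors through it. The group $S_\delta$ is primitive.
\end{proof}

\begin{ex}
\label{ex:quartic}
Our running example is the quartic surface $X\subset\PP^3$ with equation
\[
(x_0^2+x_1^2)^2+y_0^4+y_1^4=0.
\]
It has two singular points and is not a cone. A general plane through the line $\Lambda=\{y_0=y_1=0\}$ meets $X$ in two smooth conics, so $k(\Lambda)=2$. By Lemma~\ref{lem:easy}, every point of $\Lambda\setminus X$ is non-uniform. This already contradicts the finiteness conjecture. \hfill$\diamondsuit$
\end{ex}

\section{Focal Points}
\label{sec:focal}

In this section and the next two, $X=\{F=0\}\subset\PP^{n+1}$ is an irreducible hypersurface of degree $d\geq2$ and dimension $n\geq1$. Fix an irreducible projective curve $\Gamma\subset\PP^{n+1}$, different from $X$, with the following property:
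\begin{equation}
\label{eq:star}
\text{no line through a general point of $X$ both lies in $X$ and meets $\Gamma$.}
\tag{$*$}
\end{equation}
This holds whenever $X$ is not a cone and $\Gamma\not\subset X$, since the lines in question then pass through the finite set $\Gamma\cap X$. Condition \eqref{eq:star} implies that $\pi_p|_X$ is dominant for \emph{every} $p\in\Gamma$. Let $\delta$ be its degree for general $p\in\Gamma$. If $\Gamma\not\subset X$, then $\delta=d$.

Let $\gamma:C\to\Gamma$ be any finite surjective morphism from a smooth projective curve. The lines meeting $\Gamma$ are parametrized by the $\PP^n$-bundle
\[
\LL:=\{(t,\ell)\in C\times\Gr(1,\PP^{n+1})\mid \gamma(t)\in\ell\}
\]
over $C$. Joining a point to $\gamma(t)$ defines a rational map $C\times\PP^{n+1}\dashrightarrow\LL$, whose fibers are affine lines. Its restriction
\[
f:C\times X\dashrightarrow\LL
\]
has degree $\delta$. Over $t\in C$, it is the projection of $X$ from $\gamma(t)$.

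For a reduced divisor $B\subset\LL$, let $\widehat B\subset C\times\PP^{n+1}$ be the closure of its preimage. We call a prime divisor $B$ \emph{horizontal} if it dominates $C$. In that case every fiber $\widehat B_t$ is a hypersurface and a cone with vertex $\gamma(t)$. In particular, no fiber $\widehat B_t$ contains $X$.

Choose a local coordinate $t$ on $C$, and lift $\gamma(t)$ to a vector in $\CC^{n+2}$. Then $\widehat B$ has a reduced equation $b(t,z)$, homogeneous in $z$, which satisfies $b(t,z+\sigma\gamma(t))=b(t,z)$ for all $\sigma\in\CC$. Differentiating in $t$ gives
\begin{equation}
\label{eq:focal}
(\partial_tb)(t,z+\sigma\gamma(t))=(\partial_tb)(t,z)-\sigma\cdot d_zb(t,z)\bigl(\gamma'(t)\bigr).
\end{equation}
For $(t,\ell)\in B$, the zeros of $\partial_tb$ on $\ell\setminus\{\gamma(t)\}$ are the \emph{focal points} of $\ell$. By \eqref{eq:focal}, there is exactly one if $d_zb(\gamma'(t))\neq0$.

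\begin{defn}
A prime divisor $D\subset C\times X$ is \emph{moving} if it dominates both factors. It is \emph{polar} if, in addition, $\gamma(t)\in T_xX$ for general $(t,x)\in D$. We write $f(D)$ for the closure of the image of $D$.
\end{defn}

Polar divisors can be recognized by focal points.

\begin{lem}
\label{lem:focal}
Let $D$ be a moving divisor and let $(t,x)\in D$ be general. Then $B:=f(D)$ is a horizontal prime divisor, the map $D\dashrightarrow B$ is \'etale at $(t,x)$, and $\xi:=d_zb(t,x)$ is non-zero. Moreover, the following are equivalent:
\begin{enumerate}
\item $\partial_tb(t,x)=0$;
\item $T_xX=\{\xi=0\}$;
\item $\gamma(t)\in T_xX$.
\end{enumerate}
\end{lem}

\begin{proof}
The point $x$ is general in $X$. By \eqref{eq:star}, the line through $x$ and $\gamma(t)$ meets $X$ in finitely many points. Hence $D\dashrightarrow B$ is generically finite, and $B$ is a horizontal divisor. By generic smoothness, $D$ is \'etale over both $B$ and $X$ at $(t,x)$, and $B$ is smooth over $C$ at $f(t,x)$. The latter gives $\xi\neq0$.

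The tangent vectors to $D$ at $(t,x)$ are the pairs $(\tau(w),w)$, where $w$ is tangent to $X$ and $\tau$ is a non-zero linear form. Since $b$ vanishes on $D$, we have
\[
\partial_tb(t,x)\,\tau(w)+\xi(w)=0
\]
for all $w$. This proves the equivalence of (1) and (2). As $\xi(\gamma(t))=0$, condition (2) implies (3). Finally, $D_t\dashrightarrow B_t$ is \'etale at $x$, so the tangent hyperplane $\{\xi=0\}$ of the cone $\widehat B_t$ is spanned by $T_xD_t$ and $\gamma(t)$. Under (3), both lie in $T_xX$, which gives (2).
\end{proof}

\begin{prop}
\label{prop:transposition}
Polar divisors exist. If $D$ is polar and $B=f(D)$, then $d_zb(\gamma'(t))\neq0$ at a general point of $\widehat B$, and the local monodromy of $f$ around $B$ is a transposition.
\end{prop}

\begin{proof}
Every hyperplane meets $\Gamma$. Hence the set of pairs $(t,x)$ with $x$ smooth and $\gamma(t)\in T_xX$ has a component dominating $X$. Its closure contains no fiber $\{t\}\times X$, because each $\pi_{\gamma(t)}|_X$ is dominant. So this closure is a polar divisor.

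Let $D$ be any polar divisor, let $(t,x)\in D$ be general, and let $\ell$ be the line through $x$ and $\gamma(t)$. Choose an affine chart containing both points, with coordinates $(u,u_0)\in\CC^n\times\CC$ centered at $x$. We may assume that $X$ is locally the graph $u_0=g(u)$, where $g(0)=0$ and $dg_0=0$. Write $\gamma(t)=(v(t),v_0(t))$. On $D$ we have
\[
v_0(t)-g(u)-dg_u\bigl(v(t)-u\bigr)=0.
\]
With $\tau$ as in the previous proof, the linearization of this equation is
\begin{equation}
\label{eq:linearized}
v_0'(t)\,\tau(w)=\II(v(t),w)\qquad\text{for all }w\in\CC^n.
\end{equation}
By \eqref{eq:star} and Theorem~\ref{thm:gauss}, the right-hand side is a non-zero linear form. Thus $v_0'(t)\neq0$. By Lemma~\ref{lem:focal}(2), this means $d_zb(\gamma'(t))\neq0$, and so $x$ is the only focal point of $\ell$. Since $D_t\dashrightarrow B_t$ is \'etale at $x$, the line $\ell$ is not tangent to $D_t$. Hence $\tau(v(t))\neq0$, and \eqref{eq:linearized} gives $\II(v(t),v(t))\neq0$. Therefore exactly two sheets come together at $x$, and they are exchanged by the local monodromy.

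It remains to show that the other sheets are unramified. We first check that none of them tends to $\gamma(t)$. The sheets over the line through $z$ and $\gamma(t)$ are the roots $\sigma$ of $F(z+\sigma\gamma(t))$. This polynomial has degree $\delta$, and its leading coefficient is a constant multiple of $\partial_{\gamma(t)}^{\delta}F$. Differentiating the identity $\partial_{\gamma(t)}^{\delta+1}F=0$ in $t$ yields $\partial_{\gamma'(t)}\partial_{\gamma(t)}^{\delta}F=0$. So every factor of the leading coefficient is invariant under translation by $\gamma'(t)$. As $d_zb(\gamma'(t))\neq0$, the leading coefficient does not vanish identically on $\widehat B$.

Consequently, every divisor of the cover above $B$ lies over a prime divisor $D'\subset C\times X$ with $f(D')=B$. If $D'$ is moving but not polar, then $f$ is \'etale at its general point. Otherwise $D'$ is polar, or $D'=C\times S$ for a divisor $S\subset X$. In both cases $\partial_tb$ vanishes on $D'$: in the first by Lemma~\ref{lem:focal}, and in the second because $b(t,z)=0$ for all $t$ and all $z\in S$. So every point of $D'$ above $(t,\ell)$ is focal, and hence equals $(t,x)$. This leaves no further ramification.
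\end{proof}

The next result says that all other divisors in $\LL$ behave at a general point of $X$ as they do at a general point of $\PP^{n+1}$.

\begin{prop}
\label{prop:etale}
Let $\Delta\subset\LL$ be a reduced divisor with no component of the form $f(D)$, where $D$ is polar. Then $\widehat\Delta\to\PP^{n+1}$ is finite and \'etale over an open set $U$ that meets $X$.
\end{prop}

\begin{proof}
Let $E\subset\widehat\Delta$ be the closed set where the derivative in $t$ of a reduced local equation vanishes. This is the locus where $\widehat\Delta\to\PP^{n+1}$ is not \'etale. Since $C$ is projective, it suffices to show that the image of $E$ does not contain $X$.

Suppose that an irreducible closed subset $D\subset E\cap(C\times X)$ dominates $X$. No fiber of a horizontal component of $\widehat\Delta$ contains $X$. This excludes $D=C\times X$. It also excludes $D=\{t_0\}\times X$: near a general point of this set, $\widehat\Delta$ would be given by $t=t_0$, which is \'etale over $\PP^{n+1}$. Therefore $D$ is a moving divisor. By Lemma~\ref{lem:focal}, its image $f(D)$ is a component of $\Delta$. A general point of $D$ maps to no other component of $\Delta$, so it satisfies condition (1) of that lemma. Hence $D$ is polar, contrary to the assumption.
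\end{proof}

\begin{ex}
\label{ex:quarticFocal}
In Example~\ref{ex:quartic}, take $\Gamma=\Lambda$, parametrized locally by $\gamma(t)=(\cos t,\sin t,0,0)$. Put
\[
u=x_0\cos t+x_1\sin t,\qquad v=-x_0\sin t+x_1\cos t,\qquad q=y_0^4+y_1^4.
\]
The discriminant of $F=(u^2+v^2)^2+q$ with respect to $u$ is $256\,q^2(v^4+q)$. For the factor $b=v^4+q$ we find $\partial_tb=-4uv^3$. So the focal point of a general line is given by $u=0$, which is its point of tangency with $X$. The factor $q$ defines four planes through $\Lambda$. They do not move with $t$, and their local monodromy is a product of two transpositions. \hfill$\diamondsuit$
\end{ex}

\section{Wreath Products}
\label{sec:wreath}

Lemma~\ref{lem:easy} gives one restriction on the monodromy group. Along a curve of centers, it is the only one.

\begin{thm}
\label{thm:wreath}
Let $\Gamma\neq X$ be an irreducible projective curve satisfying \eqref{eq:star}, and let $\Lambda$ be its linear span. For general $p\in\Gamma$, the monodromy group of $\pi_p|_X$ is
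\[
S_e\wr G(\Lambda),\qquad\text{where }e=\delta/k(\Lambda)\geq2.
\]
In particular, it equals $S_\delta$ if and only if $\Lambda$ is not splitting.
\end{thm}

\begin{proof}
Choose $\gamma:C\to\Gamma$ such that the monodromy group $M$ of $f$ equals that of $\pi_{\gamma(t)}|_X$ for general $t$. This is achieved by starting with the normalization of $\Gamma$, and then replacing $\CC(C)$ by its algebraic closure in the Galois closure of $f$.

By Proposition~\ref{prop:transposition} and Lemma~\ref{lem:group}, we have $M=S_e\wr G$, where $e\geq2$ and $G$ acts transitively on $k=\delta/e$ blocks. These blocks give a factorization
\[
C\times X\dashrightarrow Y\longrightarrow\LL,
\]
in which the cover $Y$ has degree $k$ and monodromy group $G$. We have to show that $k=k(\Lambda)$ and $G=G(\Lambda)$.

We first prove $k(\Lambda)\leq k$. We may assume $k(\Lambda)\geq2$. Fix a general $t$, and consider the block system of Lemma~\ref{lem:easy}. If its blocks had size one, then $\pi_{\gamma(t)}|_X$ would be birational to the pullback of $T_\Lambda$. The cone over each branch component would then be invariant under translation by the vectors of $\Lambda$. These include $\gamma'(t)$, which contradicts Proposition~\ref{prop:transposition}. So the blocks have size at least two, and Lemma~\ref{lem:group} gives $k(\Lambda)\leq k$. This completes the proof if $k=1$. Assume from now on that $k\geq2$.

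Let $\Delta$ be the branch divisor of $Y$. Transpositions act trivially on the blocks, so Proposition~\ref{prop:transposition} shows that $\Delta$ has no component $f(D)$ with $D$ polar. Let $U\subset\PP^{n+1}$ be the open set of Proposition~\ref{prop:etale}. Then
\[
O:=(C\times U)\setminus\widehat\Delta\longrightarrow U
\]
is a topological fiber bundle. Its fibers $O_z$ are complements of finite sets in $C$, so they are connected. For every $z\in U$ there is an exact sequence
\begin{equation}
\label{eq:homotopy}
\pi_1(O_z)\longrightarrow\pi_1(O)\longrightarrow\pi_1(U)\longrightarrow1.
\end{equation}
Let $Y'$ be the cover of $C\times\PP^{n+1}$ obtained by pulling back $Y$. It has monodromy group $G$, and it is \'etale outside $\widehat\Delta$ and the graph of $\gamma$. The graph has codimension at least two, so $Y'$ is \'etale outside $\widehat\Delta$ by purity. We obtain a surjection $\pi_1(O)\to G$.

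Now take $z=x$ to be a general point of $X$. This is possible because $U$ meets $X$. The map $C\times X\dashrightarrow Y$ is a rational section of $Y'$ over $C\times X$, and it restricts to a section over $O_x$. Hence the image of $\pi_1(O_x)$ in $G$ fixes one block. By \eqref{eq:homotopy}, this image is a normal subgroup. As $G$ is transitive, it fixes every block and is therefore trivial. Thus $\pi_1(O)\to G$ factors through $\pi_1(U)$. In other words, $Y'|_O$ is the pullback of a single cover $T\to\PP^{n+1}$, which is \'etale over $U$ and has degree $k$ and monodromy group $G$.

Restricting to $\{t\}\times\PP^{n+1}$ for general $t$ gives two properties of $T$. It has a rational section over $X$, and its branch divisor $B_T$ is contained in the cone $\widehat\Delta_t$. So the equation of $B_T$ is invariant under translation by $\gamma(t)$. Since these vectors span $\Lambda$, the equation is the pullback of a form on the target $\PP^s$ of $\pi_\Lambda$. Note that $B_T\neq\emptyset$, because $k\geq2$ and $\PP^{n+1}$ is simply connected; in particular, $\Lambda\neq\PP^{n+1}$.

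It follows that $\pi_\Lambda$ exhibits $\PP^{n+1}\setminus B_T$ as a bundle of affine spaces over an open subset of $\PP^s$. Both have the same fundamental group. Hence $T$ is the pullback of a cover $T'\to\PP^s$ of degree $k$ with monodromy group $G$. The section of $T$ over $X$ factors $\pi_\Lambda|_X$ through $T'$. Thus $\CC(T')\subset\CC(T_\Lambda)$. Together with $k(\Lambda)\leq k$, this shows $T'=T_\Lambda$.
\end{proof}

The description of the non-uniform locus follows.

\begin{thm}
\label{thm:locus}
Suppose that $X$ is not a cone. Among the splitting subspaces of positive dimension that are not contained in $X$, there are only finitely many maximal ones, say $\Lambda_1,\ldots,\Lambda_m$. For some finite set $W_0$, we have
\[
W(X)=W_0\cup(\Lambda_1\setminus X)\cup\ldots\cup(\Lambda_m\setminus X).
\]
Each $\Lambda_i$ satisfies $d=e_i\,k(\Lambda_i)$ with $e_i\geq2$, and the projection from a general point of $\Lambda_i$ has monodromy group $S_{e_i}\wr G(\Lambda_i)$.
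\end{thm}

\begin{proof}
Let $\Lambda\not\subset X$ be a splitting subspace of positive dimension. It is spanned by an irreducible curve through a general point of $\Lambda$, and this curve satisfies \eqref{eq:star}. Theorem~\ref{thm:wreath} gives the monodromy group at a general point of $\Lambda$, as well as $k(\Lambda)<d$. By Lemma~\ref{lem:easy}, we have $\Lambda\setminus X\subset W(X)$.

The monodromy group is generically constant on each subvariety of $\PP^{n+1}\setminus X$, so $W(X)$ is constructible. Let $Z$ be a positive-dimensional component of its closure, and let $\Lambda$ be the span of $Z$. Choose an irreducible curve in $Z$ through finitely many general points of $Z$ that span $\Lambda$. The general point of this curve is non-uniform, so $\Lambda$ is splitting by Theorem~\ref{thm:wreath}. By the first paragraph, $\Lambda\subset\overline{W(X)}$, and hence $Z=\Lambda$. Thus the subspaces $\Lambda_i$ are exactly the positive-dimensional components of $\overline{W(X)}$.
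\end{proof}

\begin{rem}
\label{rem:cones}
Let $X$ be a cone over a hypersurface $X_0$ that is not itself a cone. The projection from a point $p\notin X$ is the pullback, along a linear projection, of the projection of $X_0$ from the image of $p$. Both have the same monodromy group. Hence the components of $\overline{W(X)}$ are the preimages of the components of $\overline{W(X_0)}$. Taking preimages does not change the number $k$, and a point outside $X_0$ has $k=d$. So, for \emph{every} $X$, each positive-dimensional component of $\overline{W(X)}$ is a splitting subspace. \hfill$\diamondsuit$
\end{rem}

\begin{ex}
For the quartic of Example~\ref{ex:quartic}, the projection from a general point of $\Lambda$ has monodromy group $S_2\wr S_2$, the dihedral group of order eight. The cover $T_\Lambda$ is the elliptic curve $w^2+y_0^4+y_1^4=0$. Its four branch points correspond to the four fixed planes in Example~\ref{ex:quarticFocal}. \hfill$\diamondsuit$
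\end{ex}

\section{Norm Equations}
\label{sec:norm}

We now write down all hypersurfaces that have a splitting subspace $\Lambda\not\subset X$. Choose coordinates $x_0,\ldots,x_\lambda,y_0,\ldots,y_s$, where $\lambda+s=n$, such that $\Lambda=\{y=0\}$ and $F$ is monic of degree $d$ in $x_0$. For a cover $\rho:T\to\PP^s$, consider the graded domain
\[
R(T):=\bigoplus_{j\geq0}H^0\bigl(T,\rho^*\mathcal O(j)\bigr).
\]
It is the integral closure of $\CC[y]$ in its field of fractions, and its part of degree zero is $\CC$. Taking the product of all conjugates defines the norm $\Nm:R(T)[x]\to\CC[y][x]$.

\begin{prop}
\label{prop:norm}
The subspace $\Lambda$ is splitting if and only if $F=\Nm(A)$ for a cover $T\to\PP^s$ of degree at least two and a homogeneous element $A\in R(T)[x]$ that is monic in $x_0$. One can take $T=T_\Lambda$. Moreover, $X$ has multiplicity at least $k(\Lambda)$ at every point of $X\cap\Lambda$.
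\end{prop}

\begin{proof}
A general fiber of $\pi_\Lambda|_X$ is the affine hypersurface $\{x\mid F(x,y)=0\}$. Hence $k:=k(\Lambda)$ is the number of irreducible factors of $F$ over the algebraic closure of $\CC(y)$. If $F$ is a norm as in the statement, then $k\geq2$.

Conversely, normalize these factors to be monic in $x_0$, and let $A$ be one of them. As $F$ is irreducible over $\CC(y)$, the factors are distinct and conjugate. So the coefficients of $A$ generate a field $K$ of degree $k$ over $\CC(y)$, and $F$ is the norm of $A$. The function field of the affine cone over $X$ is the field of fractions of $K[x]/(A)$. The field $K$ is algebraically closed in it, because $A$ is absolutely irreducible. Therefore $K$ is the field of fractions of $R:=R(T_\Lambda)$. Since $R[x]$ is integrally closed, the monic factors $A$ and $F/A$ of $F$ lie in $R[x]$. They are homogeneous, since their product is.

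Let $A_0\in\CC[x]$ be the image of $A$ modulo the elements of positive degree in $R$. An element of degree $j$ in $R$ satisfies a homogeneous monic equation over $\CC[y]$, so its values above $y$ are $O(|y|^j)$. It follows that $F(x,0)=A_0(x)^k$. It also follows that, near a point $(a,0)$ with $A_0(a)=0$, each of the $k$ conjugates of $A$ is $O(|x-a|+|y|)$. Thus $F$ vanishes to order at least $k$ there.
\end{proof}

For a double cover, the ring $R(T)$ is obtained by adjoining the square root of a squarefree form $q(y)$ of positive even degree. The norms are then the forms $A_1^2-qA_2^2$ with $A_1,A_2\in\CC[x,y]$. For instance, an irreducible quartic surface that is not a cone has infinitely many non-uniform points if and only if, in suitable coordinates, its equation is
\[
Q^2=q_4(y_0,y_1)\qquad\text{or}\qquad Q^2=q_2(y_0,y_1)\,l^2.
\]
Here $q_j$ is a squarefree binary form of degree $j$, the form $l$ is linear, and $Q$ is a quadric that does not contain the line $y_0=y_1=0$.

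\begin{cor}
\label{cor:conj}
If $X$ is not a cone, then
\[
\dim W(X)\leq\min\{n-1,\ \dim\Sing(X)+1\},
\]
where $\dim\emptyset=-1$, and $W(X)$ is finite if $d$ is prime. If $d$ is composite and $1\leq\lambda\leq n-1$, there is a normal hypersurface $X$ of degree $d$, not a cone, with $\dim W(X)=\lambda$ and $\dim\Sing(X)=\lambda-1$.

In particular, the finiteness conjecture holds in dimension $n$ and degree $d\geq2$ if and only if $n=1$ or $d$ is prime.
\end{cor}

\begin{proof}
Each subspace $\Lambda_i$ in Theorem~\ref{thm:locus} has codimension at least two. By Proposition~\ref{prop:norm}, its hypersurface $X\cap\Lambda_i$ lies in $\Sing(X)$. It also gives a non-trivial factorization $d=e_i\,k(\Lambda_i)$. This proves the first statement.

Now let $d=ek$ with $e,k\geq2$, put $s=n-\lambda\geq1$, and take
\[
F=(x_0^e+\ldots+x_\lambda^e)^k+y_0^d+\ldots+y_s^d.
\]
The singular locus is $\{y=0,\ \sum x_i^e=0\}$. It has dimension $\lambda-1\leq n-2$, so $X$ is normal and hence irreducible. The partial derivatives of $F$ are linearly independent, so $X$ is not a cone. The subspace $\Lambda=\{y=0\}$ is splitting, and therefore $\dim W(X)\geq\lambda$ by Theorem~\ref{thm:locus}. The first statement gives equality.
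\end{proof}

\section{Higher Codimension}
\label{sec:grass}

Finally, let $X\subset\PP^N$ be a variety of dimension $n\geq1$, codimension $r\geq1$ and degree $d$. The subspaces $L\in\Gr(r-1,\PP^N)$ that meet $X$ form the Chow hypersurface. Every other $L$ defines a finite projection $X\to\PP^n$ of degree $d$. Let $W(X)$ be the constructible set of those $L$ for which the monodromy group is not $S_d$.

\begin{thm}
\label{thm:grass}
Suppose that $X$ is not a cone, and let $Z$ be a component of $\overline{W(X)}$ of codimension $\kappa\leq n$ in $\Gr(r-1,\PP^N)$. Then a general $L\in Z$ lies in a splitting subspace $\Lambda$ of codimension at most $\kappa$ in $\PP^N$ such that
\[
\Gr(r-1,\Lambda)\subset Z.
\]
In particular, $W(X)$ always has codimension at least two.
\end{thm}

\begin{proof}
Choose $L\in Z$ on no other component of $\overline{W(X)}$, such that $W(X)$ contains a neighborhood of $L$ in $Z$. The lines joining two points of a fixed general fiber of $\pi_L|_X$ meet $L$ in finitely many points. Let $L'\subset L$ be a hyperplane avoiding them. Then $\pi_{L'}$ maps $X$ finitely and birationally onto a hypersurface $X'\subset\PP^{n+1}$.

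The points of this $\PP^{n+1}$ are the $(r-1)$-planes containing $L'$. Under this identification, $W(X')=W(X)\cap\PP^{n+1}$. The intersection $Z\cap\PP^{n+1}$ has dimension at least $n+1-\kappa\geq1$ at $L$. By Theorem~\ref{thm:locus} and Remark~\ref{rem:cones}, the point $L$ lies in a splitting subspace for $X'$ of dimension at least $n+1-\kappa$. Its preimage $\Lambda\subset\PP^N$ is splitting for $X$, contains $L$, and has codimension at most $\kappa$. This forces $\kappa\geq2$.

We claim that $k(\Lambda)<d$. Let $H\supset\Lambda$ be a general subspace with $\dim H=\dim\Lambda+1$. Since $\pi_L|_X$ is finite, $X\cap\Lambda$ has pure dimension $\dim\Lambda-r\geq0$, and $X\cap H$ has pure dimension one more. If $k(\Lambda)=d$, then B\'ezout's theorem shows that every component of $X\cap H$ is a linear space. Each of them contains one of the finitely many components of $X\cap\Lambda$. As $H$ varies, these linear spaces cover a dense subset of $X$. Hence $X$ is a cone, a contradiction.

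By Lemma~\ref{lem:easy}, every $(r-1)$-plane in $\Lambda$ that misses $X$ is therefore non-uniform. So $\Gr(r-1,\Lambda)$ is an irreducible subset of $\overline{W(X)}$ through $L$, and it must lie in $Z$.
\end{proof}

The range $\kappa\leq n$ cannot be enlarged. Indeed, the coordinate points are non-uniform for the Fermat hypersurface of degree $d\geq3$. They have codimension $n+1$, and by Proposition~\ref{prop:norm} they lie in no larger splitting subspace. In higher codimension, components with $\kappa\leq n$ occur even for smooth varieties.

\begin{ex}
The finite projections of the Veronese surface in $\PP^5$ onto $\PP^2$ correspond to the nets of conics without base points. These form an open subset of a Grassmannian of dimension nine. A pencil $\langle l_1^2,l_2^2\rangle$ spanned by two double lines has reducible general member, so it defines a splitting subspace of codimension two. Such pencils depend on four parameters, and each lies in a three-dimensional family of nets. A net without base points contains only finitely many double lines. We obtain a seven-dimensional family of non-uniform projections. By Theorem~\ref{thm:grass}, its closure is a component of $\overline{W(X)}$, with $\kappa=n=2$. \hfill$\diamondsuit$
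\end{ex}

\end{document}
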